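\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,bbm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\renewcommand{\AA}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\MM}{\mathbb M}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\unit}{\mathbbm 1}
\newcommand{\perf}{\mathsf{perf}}
\newcommand{\red}{\mathsf{red}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\PiF}{\Pi^{F\text{-}\mathsf{div}}}
\newcommand{\piF}{\pi_1^{F\text{-}\mathsf{div}}}
\newcommand{\piet}{\pi_1^{\text{\'et}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

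\begin{document}

\title{$F$-divided bundles on Noetherian schemes and dominant morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every morphism of finite type between connected Noetherian $\FF_p$-schemes factors canonically as a morphism inducing a relative gerbe of $F$-divided fundamental gerbes, followed by a finite unramified morphism. It follows that a dominant morphism of finite type to a geometrically unibranch or affine scheme induces a relative gerbe exactly when it is surjective on \'etale fundamental groups. For general targets we disprove this equivalence. In particular, the theorem of A.~Langer and L.~Zhang on open subsets holds without $F$-finiteness, and it characterizes geometrically unibranch schemes.
\end{abstract}

\maketitle

\section*{Introduction}

Every loop in an irreducible unibranch complex variety can be moved off a given proper closed subvariety. So a dense open subset surjects on the topological fundamental group (see \cite[(0.7)]{FL}). In characteristic $p>0$ the part of local systems is played by $F$-divided bundles. On a connected Noetherian $\FF_p$-scheme $X$ they are the representations of an affine gerbe $\PiF_X$ over the field $k_X=\cO_X(X)^\perf$. We say that $f\colon Y\to X$ \emph{induces a relative gerbe} if $k_X=k_Y$ and $\PiF_Y\to\PiF_X$ is a relative gerbe. For varieties over an algebraically closed field this means that the homomorphism $\piF(Y)\to\piF(X)$ of affine group schemes is faithfully flat.

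L.~Kindler \cite{Kin} proved that the inclusion of a dense open subset of a smooth variety has this property. A.~Langer and L.~Zhang \cite[Theorems 0.1 and 5.3]{LZ} extended this to open subsets and to the generic point of an irreducible Noetherian geometrically unibranch scheme, provided that the scheme is $F$-finite. Our starting point is a theorem which allows any morphism of finite type and any singularities, and which requires neither $F$-finiteness nor excellence.

\begin{Theorem}\label{factorization}
Let $f\colon Y\to X$ be a morphism of finite type between connected Noetherian $\FF_p$-schemes. Then $f_*\cO_Y$ has a largest finite unramified $\cO_X$-subalgebra. If $X_f$ denotes its spectrum, then $Y\to X_f$ induces a relative gerbe.
\end{Theorem}

Thus only finite unramified morphisms can obstruct surjectivity. In two large classes of cases this obstruction is detected by finite \'etale covers.

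\begin{Theorem}\label{criterion}
Let $f\colon Y\to X$ be a dominant morphism, essentially of finite type, between connected Noetherian $\FF_p$-schemes. Consider the following conditions.
\begin{enumerate}
\item[(a)] The only finite unramified $\cO_X$-subalgebra of $f_*\cO_Y$ is the image of $\cO_X$.
\item[(b)] The morphism $f$ induces a relative gerbe.
\item[(c)] The homomorphism $\piet(Y)\to\piet(X)$ is surjective.
\end{enumerate}
Then {\rm (a)}$\Rightarrow${\rm (b)}$\Rightarrow${\rm (c)}. If $X$ is geometrically unibranch, or if $X$ is affine, then the three conditions are equivalent.
\end{Theorem}

For open immersions we obtain the theorem of Langer and Zhang without $F$-finiteness, together with its converse.

\begin{Theorem}\label{unibranch}
Let $X$ be an irreducible Noetherian $\FF_p$-scheme with generic point $\eta$. The following are equivalent.
\begin{enumerate}
\item $X$ is geometrically unibranch.
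\item For every non-empty open $V\subseteq X$, the morphism $\eta\to V$ induces a relative gerbe.
\item For all non-empty open $U\subseteq V\subseteq X$, the inclusion $U\to V$ induces a relative gerbe.
\end{enumerate}
\end{Theorem}

Theorem \ref{factorization} and the unibranch case of Theorem \ref{criterion} also hold for algebraic stacks (see Theorem \ref{stacks}). For a dominant morphism to a unibranch variety, and for any morphism to an affine variety, the image of $\piF(Y)$ in $\piF(X)$ is exactly $\piF(X_f)$ (see Proposition \ref{image}).

One would like (b) and (c) to be equivalent for every $X$. This is false, even for open subsets of varieties.

\begin{Theorem}\label{counterexample}
Over any algebraically closed field of characteristic $p>0$ there exist an integral quasi-projective variety $X$ with $\piet(X)=1$, a dense open subset $U\subset X$, and a simple $F$-divided bundle $\EE$ of rank $2$ on $X$ such that $\EE|_U$ contains the unit object. In particular, $U\to X$ satisfies {\rm (c)} but not {\rm (b)}.
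\end{Theorem}

The implication (a)$\Rightarrow$(b) cannot be reversed in general either (see Example \ref{b-not-a}).

Apart from \cite{LZ}, the closest earlier work is due to Langer. He proved (b) for proper surjective morphisms of Noetherian $F$-finite schemes with geometrically connected fibers \cite[Corollary 2.5]{La}. He also proved (c)$\Rightarrow$(b) for surjective morphisms from a normal projective variety to a smooth projective variety \cite[Theorem 0.2 (1)]{La}. Both results follow from Theorem \ref{criterion}. F.~Tonini and Zhang \cite[Theorem II]{TZ} showed that on a geometrically unibranch stack of finite type over a field, an $F$-divided bundle trivialized by a dominant morphism of finite type is essentially finite. Open immersions are studied for isocrystals in \cite{LZ2}. The application to Gieseker's conjecture given in \cite[Theorem 0.2]{LZ} is not our subject.

\medskip

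The proof in \cite{LZ} goes through Gabber's alterations and Bhatt's $h$-descent. We use neither. We regard a subobject of $f^*\EE$ as a system of maps from $Y$ to Grassmann bundles over $X$, and we take their scheme-theoretic images. These can be computed over complete local rings with algebraically closed residue field. There $\EE$ is trivial and the maps are locally constant, so the images are finite and unramified. Passing to complete local rings is also a step in Langer's treatment of proper morphisms \cite[Theorem 2.2]{La}.

The overall shape of our results is modeled on J.~Stallings' theory of graphs \cite{Sta}. A map of finite connected graphs factors as a map surjective on $\pi_1$ followed by an immersion, and an immersion can be completed to a finite covering.

\medskip

Section 1 collects what we need about $F$-divided sheaves on schemes that need not be $F$-finite. Section 2 is devoted to finite unramified morphisms. In Section 3 we descend subobjects and prove Theorem \ref{factorization}. Theorems \ref{criterion} and \ref{unibranch} are proved in Section 4, and the last section contains the counterexamples.

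\subsection*{Notation}
All schemes are over $\FF_p$, and $F$ is the absolute Frobenius morphism. Connected schemes are non-empty. For a ring $A$ we put $A^\perf=\varprojlim_F A$. A subbundle of a vector bundle is a subsheaf which is locally a direct summand.

A morphism of Noetherian schemes is \emph{essentially of finite type} if it is locally given by a localization of a finitely generated algebra. Its base change to a Noetherian scheme then has Noetherian source, and its residue field extensions are finitely generated.

A scheme $X$ is \emph{geometrically unibranch} at $x$ if $(\cO_{X,x})_\red$ is a domain whose normalization is local with purely inseparable residue field extension. Equivalently, the strict henselization $\cO^{\rm sh}_{X,x}$ has a unique minimal prime. A connected Noetherian geometrically unibranch scheme is irreducible.

\section{Generalities on $F$-divided sheaves}

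Most of this section is known for $F$-finite schemes (see \cite[Section 2]{LZ}). We include proofs to make clear that this assumption is not needed.

\subsection{The Tannakian category}
An \emph{$F$-divided sheaf} on a Noetherian scheme $X$ is a sequence $\EE=\{E_n,\sigma_n\}_{n\ge0}$ of coherent sheaves and isomorphisms $\sigma_n\colon F^*E_{n+1}\to E_n$. Those with locally free terms form the category $\Vect^\perf(X)$. Its unit object $\unit$ satisfies $\End(\unit)=\cO_X(X)^\perf=k_X$. An object is \emph{trivial} if it is isomorphic to some $\unit^r$.

\begin{Proposition}\label{tannakian}
Let $X$ be a connected Noetherian scheme. Then $k_X$ is a field and $\Vect^\perf(X)$ is a Tannakian category over $k_X$. The subobjects of $\EE$ are the sequences of subbundles $G_n\subseteq E_n$ with $\sigma_n(F^*G_{n+1})=G_n$. For any $t\colon T\to X$ with $T\neq\emptyset$, the functor $\EE\mapsto t^*E_0$ is exact and faithful.
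\end{Proposition}

\begin{proof}
We first show, as in \cite[Lemma 6]{dS}, that the terms of any $F$-divided sheaf are locally free. The Fitting ideals satisfy ${\rm Fit}_j(E_n)={\rm Fit}_j(E_{n+m})^{[p^m]}$. So the stalk of ${\rm Fit}_j(E_n)$ at $x$ is either the unit ideal or is contained in $\bigcap_m\mathfrak m_x^{p^m}=0$. This implies that $E_n$ is free at $x$.

The termwise cokernel of a morphism in $\Vect^\perf(X)$ is an $F$-divided sheaf, so it is locally free. Hence the termwise kernel and image are subbundles whose formation commutes with every pullback, in particular with $F^*$. Thus the category is abelian, its subobjects are as stated, and $\EE\mapsto t^*E_0$ is exact.

All terms of an object have the same constant rank. Therefore this functor is faithful, and a non-zero endomorphism of $\unit$ is invertible. Tensor products and duals are formed termwise, and restriction to a point is a fiber functor.
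\end{proof}

We denote by $\PiF_X$ the gerbe of fiber functors of $\Vect^\perf(X)$. A morphism of affine gerbes over a field is a relative gerbe if and only if pullback is fully faithful and every subobject of a pullback is the pullback of a subobject (see \cite[Lemma 1.6]{LZ}, and \cite[Proposition 2.21]{DM} for the neutral case). The first condition follows from the second:

\begin{Lemma}\label{subobjects}
A morphism $f\colon Y\to X$ of connected Noetherian schemes induces a relative gerbe if and only if, for every $\EE\in\Vect^\perf(X)$, each subobject of $f^*\EE$ is the pullback of a subobject of $\EE$.
\end{Lemma}

\begin{proof}
Assume that subobjects descend. The graph of a morphism $\varphi\colon f^*\EE\to f^*\EE'$ is then the pullback of some $\GG\subseteq\EE\oplus\EE'$. As $f^*$ is exact and faithful, $\GG\to\EE$ is an isomorphism. So $\GG$ is the graph of a morphism which pulls back to $\varphi$. Hence $f^*$ is fully faithful, and in particular $k_X=k_Y$.
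\end{proof}

\subsection{Thickenings and \'etale covers}

\begin{Lemma}\label{thickening}
If $i\colon X_0\to X$ is a surjective closed immersion of Noetherian schemes, then $i^*\colon\Vect^\perf(X)\to\Vect^\perf(X_0)$ is an equivalence.
\end{Lemma}

\begin{proof}
For large $e$ there is a morphism $\rho\colon X\to X_0$ with $i\rho=F_X^e$ and $\rho i=F_{X_0}^e$. The claim follows because $F^*$ is an autoequivalence of $\Vect^\perf$, with the shift as a quasi-inverse.
\end{proof}

Let $g\colon\tilde X\to X$ be finite \'etale. The square formed by $g$ and the two Frobenius morphisms is cartesian. So termwise direct image defines a functor $g_*$ on $F$-divided bundles, and this functor commutes with base change. We have
\begin{equation}\label{pushforward}
\Hom(\unit,g_*\unit)=\cO_{\tilde X}(\tilde X)^\perf .
\end{equation}
Since the diagonal of $g$ is open and closed, any $\EE\in\Vect^\perf(\tilde X)$ is a direct summand of $g^*g_*\EE$.

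\subsection{Complete local rings}

\begin{Lemma}\label{complete}
Let $R$ be a complete Noetherian local $\FF_p$-algebra with algebraically closed residue field $k$.
\begin{enumerate}
\item The map $R^\perf\to k$ is an isomorphism, and every $F$-divided bundle on $\Spec R$ is trivial.
\item Let $T$ be a connected scheme essentially of finite type over $R$. Then $k_T=k$, and every subobject of $\unit_T^r$ is of the form $V\otimes_k\unit_T$ for a unique subspace $V\subseteq k^r$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $\Vect(R)=\lim_i\Vect(R/\mathfrak m^i)$, compatibly with $F^*$. By Lemma \ref{thickening} it follows that $\Vect^\perf(R)\simeq\Vect^\perf(k)\simeq\Vect(k)$. This proves (1) and makes $k$ a coefficient field of $R$.

Let $L$ be the residue field of a point of $T$, and let $\mathfrak p\subset R$ be the image of this point. There are inclusions of fields $k\subseteq k_T\subseteq L^\perf$, so we must show that $L^\perf=k$. By Cohen's theorem $R/\mathfrak p$ is finite over a subring $k[[x_1,\dots,x_d]]$. Hence $L$ is finite over the fraction field $L_0$ of a polynomial ring $k[[x_1,\dots,x_d]][y_1,\dots,y_e]$.

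The lexicographically smallest exponent defines a valuation of $L_0$ which is trivial on $k$, with value group $\ZZ^{d+e}$ and residue field $k$. Extend it to $L$. The value group remains free of finite rank, and the residue field remains $k$. The value of a non-zero element of $L^\perf$ is divisible by all powers of $p$, so it is zero. Thus $L^\perf$ embeds over $k$ into the residue field, and $L^\perf=k$.

The last assertion holds because $\unit_T$ is a simple object with endomorphism field $k$.
\end{proof}

\section{Finite unramified morphisms}

In this section we construct the scheme $X_f$, and we embed certain finite unramified schemes into finite \'etale covers. We use two standard facts. A finite unramified algebra over a strictly henselian local ring $A$ is a finite product of quotients of $A$. A finite unramified radicial morphism is a closed immersion.

\subsection{The largest unramified factor}
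Let $f\colon Y\to X$ be a morphism of Noetherian schemes. An \emph{unramified factor} of $f$ is a factorization
\[Y\xrightarrow{\ h\ }W\xrightarrow{\ g\ }X\]
in which $g$ is finite unramified and $\cO_W\to h_*\cO_Y$ is injective. Such factors correspond to the finite unramified $\cO_X$-subalgebras of $f_*\cO_Y$. The image of $h$ is dense. So $W$ is connected if $Y$ is, and $g$ is surjective if $f$ is dominant.

\begin{Proposition}\label{largest}
If $f$ is of finite type, then the finite unramified $\cO_X$-subalgebras of $f_*\cO_Y$ satisfy the ascending chain condition, and one of them contains all the others.
\end{Proposition}

\begin{proof}
Two such subalgebras generate a third one, namely a quotient of their tensor product. So it suffices to prove the chain condition. We may assume that $X=\Spec A$. Replacing $Y$ by the disjoint union of the members of a finite affine open cover, we may assume that $Y=\Spec C$. Let $B_1\subseteq B_2\subseteq\cdots\subseteq C$ be finite unramified $A$-algebras.

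\emph{Step 1: the chain is stationary after localization at any prime $\mathfrak p\subset A$.} Put $A'=A_{\mathfrak p}^{\rm sh}$. Each subalgebra $B_i\otimes_AA'\subseteq C\otimes_AA'$ is generated over $A'$ by idempotents. The Noetherian ring $C\otimes_AA'$ has only finitely many idempotents. We conclude by faithful flatness of $A_{\mathfrak p}\to A'$.

\emph{Step 2: the case where $C$ is a domain.} We may assume that $A\subseteq C$. By Step 1 for $\mathfrak p=0$, we may assume that all $B_i$ have the same fraction field $K$. By generic freeness there is $0\ne t\in B_1$ such that $C[1/t]$ is free, hence faithfully flat, over $B_1[1/t]$. Then
\[B:=\bigcup_iB_i\subseteq K\cap C[1/t]=B_1[1/t].\]
Thus $B/B_i$ is a submodule of $B_i[1/t]/B_i$. The associated primes of this last $A$-module are among those of $B_i/tB_i$, so they are finite in number. Hence the support $S_i\subseteq\Spec A$ of $B/B_i$ is closed. The sets $S_i$ decrease, and their intersection is empty by Step 1. So some $S_i$ is empty, that is, $B=B_i$.

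\emph{Step 3: the general case.} By Step 2, the images of the $B_i$ in $C/\mathfrak q$ are stationary for each minimal prime $\mathfrak q\subset C$. So the rings $(B_i)_\red$ lie in a fixed finite $A$-module, and they are stationary too. For large $i$ the morphism $\Spec B_{i+1}\to\Spec B_i$ is therefore finite, unramified and radicial. It is then a closed immersion, and $B_i=B_{i+1}$.
\end{proof}

\subsection{Embedding into finite \'etale covers}
The second part of the next proposition is classical (see \cite[IV, 18.10]{EGA}). The first part uses the Frobenius morphism, together with the matrix trick from Whitehead's lemma in $K$-theory.

\begin{Proposition}\label{embedding}
Let $g\colon W\to X$ be a finite unramified morphism of Noetherian schemes.
\begin{enumerate}
\item If $X$ is affine, then there is a closed $X$-immersion of $W$ into a finite \'etale $X$-scheme $\tilde X$.
\item If $X$ is geometrically unibranch, $W$ is connected and $g$ is surjective, then there is a surjective closed $X$-immersion of $W$ into a finite \'etale $X$-scheme $\tilde X$.
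\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Write $X=\Spec A$ and $W=\Spec B$. Let $b$ be a column vector whose entries $b_1,\dots,b_n$ generate the $A$-module $B$, and let $b^{(p)}$ be the vector of their $p$-th powers. The entries of $b^{(p)}$ also generate $B$. Indeed, by Nakayama's lemma this can be checked on geometric fibers, which are finite products of copies of an algebraically closed field.

Choose $n\times n$ matrices $P,Q$ over $A$ with $b^{(p)}=Pb$ and $b=Qb^{(p)}$. The matrix
\[M=\begin{pmatrix}P&1\\QP-1&Q\end{pmatrix}
=\begin{pmatrix}1&0\\Q&1\end{pmatrix}\begin{pmatrix}P&1\\-1&0\end{pmatrix}\]
is invertible and sends $(b,0)$ to $(b^{(p)},0)$. Put
\[\tilde A=A[z_1,\dots,z_{2n}]/(z^{(p)}-Mz).\]
This $A$-algebra is finite, since it is spanned by the monomials with all exponents less than $p$. It is \'etale, since the Jacobian matrix of its equations is $-M$. Finally, $z\mapsto(b,0)$ defines a surjection $\tilde A\to B$.

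(2) Assume first that $X$ is reduced, hence integral. Let $W^0\ne\emptyset$ be the closure of the generic fiber of $g$. If $g$ is \'etale at $w$, then $w\in W^0$ by flatness.

Conversely, let $w\in W^0$. The ring $A'=\cO^{\rm sh}_{X,g(w)}$ is a domain, and $0$ is its only prime over the generic point of $X$. The ring $\cO^{\rm sh}_{W,w}$ is a quotient of $A'$ which has a prime over the generic point. So it equals $A'$, and $g$ is \'etale at $w$. Thus $W^0$ is the \'etale locus of $g$. It is open and closed, so it is all of $W$.

In general, the finite \'etale $X_\red$-scheme $W\times_XX_\red$ lifts to a finite \'etale $X$-scheme $\tilde X$. Its inclusion in $\tilde X$ extends uniquely to an $X$-morphism $W\to\tilde X$, because $\tilde X$ is \'etale. This morphism is surjective, and it is a closed immersion by Nakayama's lemma.
\end{proof}

\section{Descent of subobjects}

We now prove the key result: a subobject of a pullback always descends to an unramified factor. On a disconnected scheme, subobjects are taken on each connected component.

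\begin{Theorem}\label{descent}
Let $f\colon Y\to X$ be a morphism of Noetherian schemes, essentially of finite type. Let $\EE\in\Vect^\perf(X)$ and let $\GG\subseteq f^*\EE$ be a subobject. Then there are an unramified factor $Y\xrightarrow hW\xrightarrow gX$ of $f$ and a subobject $\GG'\subseteq g^*\EE$ with $h^*\GG'=\GG$.
\end{Theorem}

\begin{proof}
Let $P_n\to X$ be the proper $X$-scheme of subbundles of $E_n$, that is, the disjoint union of its Grassmann bundles. For $t\colon T\to X$ and a subbundle $H\subseteq t^*E_{n+1}$, we have a subbundle
\[F_T^*H\subseteq F_T^*t^*E_{n+1}=t^*F_X^*E_{n+1}\simeq t^*E_n.\]
This defines $X$-morphisms $\phi_n\colon P_{n+1}\to P_n$. If $T$ is Noetherian, then by Proposition \ref{tannakian} the subobjects of $t^*\EE$ correspond to the sequences of $X$-morphisms $T\to P_n$ compatible with the $\phi_n$.

Let $s_n\colon Y\to P_n$ correspond to $\GG$, and let $W_n\subseteq P_n$ be the scheme-theoretic image of $s_n$. Since $\phi_ns_{n+1}=s_n$, the morphism $\phi_n$ maps $W_{n+1}$ to $W_n$. We claim that
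\begin{equation}\label{claim}
W_n\to X\text{ is finite unramified, and }W_{n+1}\to W_n\text{ is an isomorphism.}
\end{equation}

Fix $x\in X$. By \cite[$0_{\rm III}$, 10.3.1]{EGA}, followed by completion, there is a flat local homomorphism $\cO_{X,x}\to R$, where $R$ is a complete Noetherian local ring with algebraically closed residue field $k$. We indicate base change along $\Spec R\to X$ by a subscript $R$. The scheme-theoretic image of a quasi-compact morphism commutes with flat base change. So $W_{n,R}$ is the scheme-theoretic image of $Y_R\to P_{n,R}$.

By Lemma \ref{complete} (1) we can fix an isomorphism $\EE_R\simeq\unit^r$. For a subspace $V\subseteq k^r$, the subobject $V\otimes_k\unit\subseteq\EE_R$ corresponds to sections
\[c_{V,n}\colon\Spec R\to P_{n,R},\qquad \phi_nc_{V,n+1}=c_{V,n}.\]
The value of $c_{V,n}$ at the closed point is the subspace obtained from $V$ by taking $p^n$-th roots of coordinates. Hence for $V\neq V'$ the sections $c_{V,n}$ and $c_{V',n}$ differ at the closed point. The locus where they agree is closed in $\Spec R$, so they are disjoint.

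The scheme $Y_R$ is essentially of finite type over $R$ and has finitely many connected components. By Lemma \ref{complete} (2), it is a finite disjoint union of open subschemes $Y_V$, indexed by distinct subspaces $V$, such that $\GG$ restricts to $V\otimes_k\unit$ on $Y_V$. In other words, $s_n$ is given on $Y_V$ by the composition
\[Y_V\longrightarrow\Spec R\xrightarrow{\ c_{V,n}\ }P_{n,R}.\]
Let $Z_V\subseteq\Spec R$ be the scheme-theoretic image of $Y_V$. It does not depend on $n$, and
\[W_{n,R}=\coprod_Vc_{V,n}(Z_V).\]

It follows that the geometric fiber of $W_n$ over $x$ is finite and reduced, and that $W_{n+1,R}\to W_{n,R}$ is an isomorphism. As $x$ is arbitrary and $W_n$ is proper over $X$, the morphism $W_n\to X$ is finite unramified. By faithful flatness, the morphism of finite $X$-schemes $W_{n+1}\to W_n$ is an isomorphism over every local ring of $X$. This proves \eqref{claim}.

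Now take $W=W_0$ and $h=s_0$. The morphisms $W\simeq W_n\subseteq P_n$ are compatible with the $\phi_n$, and their compositions with $h$ are the $s_n$. They define the required subobject $\GG'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{factorization}]
The scheme $X_f$ exists by Proposition \ref{largest}, and it is connected and Noetherian. If $Y\to W\to X_f$ is an unramified factor of $Y\to X_f$, then $W$ is also an unramified factor of $f$. So $W=X_f$ by maximality. We conclude by applying Theorem \ref{descent} and Lemma \ref{subobjects} to $Y\to X_f$.
\end{proof}

\begin{Remark}
The passage to $W$ is needed even for a dense open immersion. Let $X$ be a nodal cubic, and let $\EE$ be obtained from $\unit^2$ on the normalization by gluing with a non-scalar matrix. A line not preserved by this matrix gives a subobject on the smooth locus which does not extend to $X$. So \cite[Lemma 5.1]{LZ}, which states that subobjects extend on every connected Noetherian $F$-finite scheme, needs an additional hypothesis. Theorem \ref{unibranch} shows that its conclusion is correct for geometrically unibranch schemes.
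\end{Remark}

\section{Comparison with the \'etale fundamental group}

Here we combine the descent theorem with Proposition \ref{embedding}. We treat dominant morphisms first, then open subsets, and finally algebraic stacks.

\subsection{Dominant morphisms}

\begin{proof}[Proof of Theorem \ref{criterion}]
(a)$\Rightarrow$(b). By Theorem \ref{descent}, a subobject of $f^*\EE$ descends to an unramified factor $W$. By (a) the morphism $W\to X$ is a closed immersion, and it is surjective because $f$ is dominant. So the subobject descends to $X$ by Lemma \ref{thickening}, and Lemma \ref{subobjects} gives (b).

(b)$\Rightarrow$(c). Let $g\colon\tilde X\to X$ be a connected finite \'etale cover, and put $\tilde Y=\tilde X\times_XY$. By \eqref{pushforward} and full faithfulness of $f^*$, the ring $\cO(\tilde Y)^\perf$ is isomorphic to the field $k_{\tilde X}$. Every idempotent of $\cO(\tilde Y)$ defines an idempotent of this ring. So $\tilde Y$ is connected, which proves (c).

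(c)$\Rightarrow$(a), for $X$ geometrically unibranch or affine. Let $W$ be an unramified factor of $f$. It is connected and surjects onto $X$. By Proposition \ref{embedding} it is a closed subscheme of a finite \'etale $X$-scheme $\tilde X$.

Sections of a finite \'etale cover correspond to fixed points of the fundamental group in a geometric fiber. So by (c) the $X$-morphism $Y\to\tilde X$ factors through a section $s\colon X\to\tilde X$. The open and closed subscheme $s(X)$ meets $W$, and hence contains it. Thus $W\to X$ is a closed immersion, which proves (a).
\end{proof}

The next corollary makes no assumption on the singularities of $X$.

\begin{Corollary}
Let $f\colon Y\to X$ be a dominant morphism, essentially of finite type, between connected Noetherian schemes. Then $f$ induces a relative gerbe in each of the following cases.
\begin{enumerate}
\item The image of $\cO_X$ is integrally closed in $f_*\cO_Y$.
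\item $f$ is proper with geometrically connected fibers.
\item $X$ is covered by connected affine open subsets $V$ such that $f^{-1}(V)$ is connected and $\piet(f^{-1}(V))\to\piet(V)$ is surjective.
\end{enumerate}
\end{Corollary}

\begin{proof}
It suffices to check that every unramified factor $W\to X$ is a closed immersion. In case (1) this is clear. In case (2) the morphism $Y\to W$ is surjective, so $W\to X$ has connected geometric fibers and is radicial. In case (3) it is a closed immersion over each $V$, by the affine case of Theorem \ref{criterion}.
\end{proof}

When $f$ does not induce a relative gerbe, we can often still describe the image.

\begin{Proposition}\label{image}
Let $f\colon Y\to X$ be a morphism of finite type between connected Noetherian schemes. Assume that $X$ is geometrically unibranch and $f$ is dominant, or that $X$ is affine of finite dimension. Then every $F$-divided bundle on $X_f$ is a direct summand of the pullback of an $F$-divided bundle on $X$.

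In particular, if $X$ is also of finite type over an algebraically closed field, then $\piF(X_f)\to\piF(X)$ is an isomorphism onto the image of $\piF(Y)$.
\end{Proposition}

\begin{proof}
Embed $X_f$ into $\tilde X$ as in Proposition \ref{embedding}. Every object on $\tilde X$ is a direct summand of a pullback from $X$. In the unibranch case we conclude by Lemma \ref{thickening}.

In the affine case, write $\tilde X=\Spec\tilde A$ and $X_f=\Spec B$, and put $d=\dim B$. Let $\EE$ be an $F$-divided bundle of rank $r$ on $X_f$, and put $N=r+d+1$. By Forster's theorem a projective $B$-module of rank $r$ is generated by $r+d$ elements. So $E_n\oplus Q_n\simeq B^N$ for some projective modules $Q_n$ of rank $d+1$.

The modules $F^*Q_{n+1}$ and $Q_n$ are stably isomorphic of rank greater than $d$, so they are isomorphic by Bass' cancellation theorem. Thus $\EE$ is a direct summand of an object $\{B^N,\tau_n\}$ with $\tau_n\in{\rm GL}_N(B)$. By Whitehead's lemma ${\rm diag}(\tau_n,\tau_n^{-1})$ is a product of elementary matrices, so it lifts to ${\rm GL}_{2N}(\tilde A)$. The lifts define an object on $\tilde X$ whose restriction has $\EE$ as a direct summand.

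For the last assertion, $\piF(X_f)\to\piF(X)$ is a closed immersion by \cite[Proposition 2.21 (b)]{DM}, and $\piF(Y)\to\piF(X_f)$ is faithfully flat by Theorem \ref{factorization}.
\end{proof}

\subsection{Open subsets and the generic point}

\begin{proof}[Proof of Theorem \ref{unibranch}]
Assume (1). A connected finite \'etale cover of $V$ is geometrically unibranch, hence irreducible. So it stays connected over $\eta$ and over $U$, and Theorem \ref{criterion} gives (2) and (3).

Assume that (1) fails. We will find non-empty open subsets $U\subseteq V$ such that $\piet(U)\to\piet(V)$ is not surjective. Then $\piet(\eta)\to\piet(V)$ is not surjective either, so (2) and (3) both fail by Theorem \ref{criterion}. For this purpose we may assume that $X$ is reduced. Let $K$ be its function field.

Among the points where $X$ is not geometrically unibranch, choose $x$ so that $A=\cO_{X,x}$ has minimal dimension. There is a finite $A$-subalgebra $B\subseteq K$ whose closed fiber has at least two geometric points. By minimality, $\Spec B\to\Spec A$ is radicial over the punctured spectrum. For a finite radicial extension of $\FF_p$-algebras, some power of Frobenius maps the larger ring into the smaller one (see \cite[Tag 0CNF]{SP}). Hence, for large $e$, the subalgebra
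\[B_e=A[\,b^{p^e}: b\in B\,]\]
coincides with $A$ over the punctured spectrum, and $B_e/A$ has finite length.

The $B_e$ decrease, so $B_e=B_{e+1}$ for some $e$. This means that $B_e$ is generated over $A$ by $p$-th powers of its own elements. Thus $\Omega_{B_e/A}=0$, and $B_e$ is finite unramified over $A$. Moreover $B_e\ne A$, because $\Spec B\to\Spec B_e$ is radicial and $\Spec B\to\Spec A$ is not.

Spreading out, we find an affine open neighborhood $V$ of $x$ and a finite unramified $\cO(V)$-algebra $B'$ with $\cO(V)\subsetneq B'\subseteq K$. It is contained in $\cO(U)$ for some non-empty open $U\subseteq V$. So $U\to V$ does not satisfy condition (a) of Theorem \ref{criterion}. As $V$ is affine, it does not satisfy (c).
\end{proof}

\begin{Remark}
The Noetherian hypothesis cannot be dropped. On a perfect scheme $F$-divided bundles are just vector bundles, so restriction from the perfection of $\AA^1$ to a smaller dense open subset is not full. Some finiteness of $f$ is needed in Theorem \ref{criterion} as well: a non-trivial extension of algebraically closed fields satisfies (a) and (c), but not (b).
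\end{Remark}

\subsection{Algebraic stacks}
The following theorem contains \cite[Theorem 5.4]{LZ}. A stack is geometrically unibranch if a smooth atlas is, and $\piet$ classifies representable finite \'etale covers.

\begin{Theorem}\label{stacks}
Let $f\colon Y\to X$ be a morphism of finite type between connected Noetherian algebraic stacks over $\FF_p$. Then the conclusion of Theorem \ref{factorization} holds. If $f$ is dominant and $X$ is geometrically unibranch, then conditions {\rm (a)}, {\rm (b)} and {\rm (c)} are equivalent, and they hold when $Y$ is a dense open substack.
\end{Theorem}

\begin{proof}
Choose smooth atlases $X_0\to X$ and $Y_0\to Y\times_XX_0$ by affine schemes, and let $f_0\colon Y_0\to X_0$ be the resulting morphism of finite type. Proposition \ref{tannakian}, Lemmas \ref{subobjects} and \ref{thickening}, and formula \eqref{pushforward} extend to stacks by smooth descent. The restriction of $f_*\cO_Y$ to $X_0$ embeds into $f_{0*}\cO_{Y_0}$. So Proposition \ref{largest} for $f_0$ implies the same statement for $f$.

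Given $\GG\subseteq f^*\EE$, define $P_n$ and $W_n$ as in the proof of Theorem \ref{descent}. Scheme-theoretic images commute with flat base change and do not change when the source is replaced by an atlas. So $W_n\times_XX_0$ is the scheme attached in the same way to $f_0$ and $\GG|_{Y_0}$. Hence \eqref{claim} holds over $X$. Theorems \ref{descent} and \ref{factorization} follow as before.

The proof of Proposition \ref{embedding} (2) shows that the \'etale locus of a finite unramified morphism to a reduced Noetherian geometrically unibranch scheme is the closure of its fibers over the generic points. Applied over $(X_0)_\red$, this shows that the \'etale locus over $X_\red$ is open, closed and non-empty. So Proposition \ref{embedding} (2) holds for stacks, and the proof of Theorem \ref{criterion} applies unchanged. Finally, a connected finite \'etale cover of $X$ is irreducible, so a dense open substack satisfies (c).
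\end{proof}

\section{Counterexamples for general targets}

In this section $k$ is an algebraically closed field of characteristic $p$. We prove Theorem \ref{counterexample} by pinching a curve inside $\PP^N\times\AA^1$. One part of the curve realizes the braid relation $aba=bab$. The other part forces $a=1$ for finite \'etale covers, but not for $F$-divided bundles.

\subsection{Pinching}
We use the following results of D.~Ferrand \cite[Th\'eor\`emes 2.2 and 5.4]{Fe}, which extend Milnor patching. Let $Y$ and $Z'$ be quasi-projective $k$-schemes, let $Z\subseteq Y$ be a closed subscheme, and let $\pi\colon Z\to Z'$ be finite. Then the pushout $X=Y\sqcup_ZZ'$ of ringed spaces is a scheme, and $Z'$ is closed in $X$. The morphism $\nu\colon Y\to X$ is finite, satisfies $\nu^{-1}(Z')=Z$, and is an isomorphism outside $Z'$. Moreover,
\begin{equation}\label{patching}
\Vect(X)\simeq\Vect(Y)\times_{\Vect(Z)}\Vect(Z').
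\end{equation}
The scheme $X$ is of finite type over $k$ by the Artin--Tate lemma. The equivalence \eqref{patching} respects tensor products and $F^*$, so it also holds for $F$-divided bundles and for finite \'etale covers. When we identify finitely many points of a curve, we always mean such a pushout to a reduced point.

\begin{Lemma}\label{pinching}
Let $\pi\colon Z\to Z'$ be a finite surjective morphism of reduced quasi-projective curves. Let $q\colon Z\to S$ be proper, where $S=\AA^1_k$ or $S=\Spec k$. Then there is a closed $S$-immersion $Z\subset Y=\PP^N_S$ such that $X=Y\sqcup_ZZ'$ is an integral quasi-projective variety with normalization $Y$.
\end{Lemma}

\begin{proof}
Let $L'$ be ample on $Z'$. After replacing it by a power, we have $\pi^*L'\simeq\cO_Y(1)|_Z$ for a closed $S$-immersion $Z\subset Y=\PP^N_S$ with $N\ge2$. Since $\cO_{Z'}\to\pi_*\cO_Z$ is injective, so is $\cO_X\to\nu_*\cO_Y$. Hence $X$ is integral with normalization $Y$.

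The bundles $L'$ and $\cO_Y(1)$ patch to a line bundle $L$ on $X$. For large $n$ the sheaves $L'^n$ and $I_Z(n)$ are globally generated and $H^1(Y,I_Z(n))=0$. It follows that $L^n$ is globally generated. For any section $s$ of $L^n$, the preimage in $Y$ of the open set $X_s$ is affine. So $X_s$ is affine by Chevalley's theorem, and $L$ is ample.
\end{proof}

\subsection{An invariant bundle on the affine line}
Fix an integer $\ell>1$ prime to $p$, and let $\mu\colon\AA^1_k\to\AA^1_k$ be the $k$-morphism $x\mapsto x^{p\ell}$.

\begin{Lemma}\label{swan}
A finite \'etale cover $T$ of $\AA^1_k$ with $\mu^*T\simeq T$ is trivial.
\end{Lemma}

\begin{proof}
Consider the Swan conductor at $\infty$ of the permutation representation of $T$. Pullback by the tame map $x\mapsto x^\ell$ multiplies it by $\ell$ (see \cite[1.13]{Ka}). Pullback by $x\mapsto x^p$ preserves it. Indeed, this map is the composition of the absolute Frobenius, which does not change \'etale covers, and of an automorphism acting on coefficients. So the conductor is zero and $T$ is tame at $\infty$. A tame cover of $\AA^1_k$ is trivial.
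\end{proof}

The analogous statement for $F$-divided bundles fails. The following example comes from Mahler's functional equation $y(x)=x+y(x^{p\ell})$. Put
\[u(c)=\begin{pmatrix}1&c\\0&1\end{pmatrix},\qquad a_n=x^{\ell^n},\qquad \MM=\{\cO^2,u(a_n)\}\in\Vect^\perf(\AA^1_k).\]
The first basis vector gives an inclusion $\unit\subset\MM$. Since $\mu^*a_n=a_{n+1}^p$, we have
\[u(a_n)\,u\bigl((a_{n+1}-1)^p\bigr)=u(a_n-1)\,u(\mu^*a_n).\]
So the matrices $\varphi_n=u(a_n-1)$ define an isomorphism $\varphi\colon\mu^*\MM\to\MM$. At the fixed point $x=1$ it is the identity. At the fixed point $x=0$ we have $\MM|_0=\unit^2$, and $\varphi$ is the matrix $u(-1)$.

\subsection{Proof of Theorem \ref{counterexample}}

\emph{Step 1: the variety.} Let $\Gamma'$ be obtained from two copies $P_a,P_b$ of $\PP^1$ by identifying their four points $0,\infty$ to a single point $v$. Let $Z'$ be obtained from $\Gamma'$ by attaching a copy $C$ of $\AA^1$, with its origin at $v$.

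Take six copies $D_1,\dots,D_6$ of $\PP^1$. Form two chains $D_1,D_2,D_3$ and $D_4,D_5,D_6$, in which the point $\infty$ of each line is identified with the point $0$ of the next. Identify the initial points of the two chains, and also their end points. This gives a hexagon $\Gamma$. Let $v_0$ and $v_1$ be the points $0$ and $\infty$ of $D_1$. Attach to $\Gamma$ two copies $C_0,C_1$ of $\AA^1$, with their origins at $v_0$ and $v_1$ respectively. Finally, identify $1\in C_0$ with $1\in C_1$. Call the resulting connected curve $Z$.

Define a finite surjective morphism $\pi\colon Z\to Z'$ by the identity maps
\[(D_1,D_2,D_3)\to(P_a,P_b,P_a),\qquad (D_4,D_5,D_6)\to(P_b,P_a,P_b),\qquad C_0,C_1\to C.\]
Define a proper morphism $q\colon Z\to\AA^1$ to be $0$ on $\Gamma$, the identity on $C_0$, and $\mu$ on $C_1$. Lemma \ref{pinching} gives an integral quasi-projective variety $X$ with normalization $\nu\colon Y=\PP^N\times\AA^1\to X$. We also write $q$ for the projection $Y\to\AA^1$, and we put $U=X\setminus Z'\simeq Y\setminus Z$.

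\smallskip
\emph{Step 2: $X$ is simply connected.} Let $T$ be a finite \'etale cover of $X$. As $\PP^N$ is proper and simply connected, $\nu^*T\simeq q^*T_0$ for a cover $T_0$ of $\AA^1$. Restriction to $C_0$ and $C_1$ gives $T_0\simeq T|_C\simeq\mu^*T_0$. By Lemma \ref{swan}, the cover $\nu^*T$ has a trivialization $\tau$. For $y\in Y(k)$ it gives a bijection $\tau_y$ from a fixed finite set to the fiber $T_{\nu(y)}$.

Since $T$ is trivial on $P_a$ and $P_b$, transport from $0$ to $\infty$ along these lines gives permutations $a$ and $b$ of $T_v$. The restrictions of $\tau$ to $C_0$ and $C_1$ are two trivializations of $T|_C$. They agree at $1$, hence also at $0$, and so $\tau_{v_0}=\tau_{v_1}$. Restriction to $D_1$ gives $\tau_{v_1}=a\tau_{v_0}$, whence $a=1$. Comparing the two chains of $\Gamma$ gives $aba=bab$, whence $b=1$.

Thus $T|_{Z'}$ is trivial. Its trivialization which equals $\tau_{v_0}$ at $v$ pulls back to $\tau|_Z$, because $Z$ is connected. By patching, $T$ is trivial.

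\smallskip
\emph{Step 3: the bundle.} Consider the matrices
\[\alpha=\begin{pmatrix}1&-1\\0&1\end{pmatrix},\qquad
\beta=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
\alpha\beta\alpha=\beta\alpha\beta=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.\]
Their entries lie in $\FF_p$, so they define automorphisms of $\unit^2$ given by the same matrix in every term.

Define $\EE'\in\Vect^\perf(Z')$ to be $\MM$ on $C$ and $\unit^2$ on $P_a$ and $P_b$, with fiber $\EE'_v=\MM|_0=\unit^2$. The fibers at $0\in P_a$ and $0\in P_b$ are mapped to $\EE'_v$ by the identity. The fibers at $\infty\in P_a$ and $\infty\in P_b$ are mapped to $\EE'_v$ by $\alpha$ and $\beta$ respectively.

Define an isomorphism $\psi\colon q^*\MM|_Z\to\pi^*\EE'$ on the components of $Z$ by the table
\[\begin{array}{c|cccccccc}
&C_0&C_1&D_1&D_2&D_3&D_4&D_5&D_6\\ \hline
\psi&1&\varphi&1&\alpha&\beta\alpha&1&\beta&\alpha\beta
\end{array}\]
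We check that these maps agree where components meet.
\begin{itemize}
\item At $v_0$ all three induced maps to $\EE'_v$ are the identity.
\item At $v_1$ all three equal $\alpha$, since $\varphi|_0=u(-1)=\alpha$.
\item At $D_2\cap D_3$, $D_4\cap D_5$ and $D_5\cap D_6$ the common values are $\beta\alpha$, $\beta$ and $\alpha\beta$.
\item At $D_3\cap D_6$ the two values are $\alpha\beta\alpha$ and $\beta\alpha\beta$, which are equal.
\item At $C_0\cap C_1$ both maps are the identity.
\end{itemize}
So $\psi$ is well defined, and patching gives $\EE\in\Vect^\perf(X)$ with $\nu^*\EE\simeq q^*\MM$ and $\EE|_{Z'}\simeq\EE'$. Since $\unit\subset\MM$, the restriction $\EE|_U$ contains $\unit$.

A subobject of $\EE$ of rank one would restrict to constant lines in $\unit^2$ on $P_a$ and $P_b$. Its fiber at $v$ would then be a line in $k^2$ stable under $\alpha$ and $\beta$. There is no such line, so $\EE$ is simple. By Lemma \ref{subobjects}, the inclusion $U\to X$ does not induce a relative gerbe. \qed

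\begin{Example}\label{b-not-a}
We show that (b) does not imply (a) in general. Let $Z$ be the curve with three singular points $w_0,w_1,w_2$ formed by four copies of $\PP^1$, whose points $(0,\infty)$ are placed at
\[(w_0,w_0),\quad(w_0,w_1),\quad(w_1,w_2),\quad(w_2,w_2).\]
Define $\pi\colon Z\to\Gamma'$ by mapping these lines identically to $P_a,P_b,P_a,P_b$. At each $w_i$ distinct branches go to distinct branches, so $\pi$ is unramified. Lemma \ref{pinching} with $S=\Spec k$ gives a projective variety $X$ whose normalization $\nu\colon\PP^N\to X$ is unramified and not injective. Hence $\nu$ does not satisfy (a).

Every $F$-divided bundle on a projective space is trivial \cite[Theorem 2.2]{Gi}. So any $\EE\in\Vect^\perf(X)$ is trivial on $\PP^N$, and therefore on $Z$. The loops of $Z$ at $w_0$ and $w_2$ show that the monodromies of $\EE$ along $P_a$ and $P_b$ are trivial. Thus $\EE|_{\Gamma'}$ is trivial. Since $k_Z=k$, the trivializations on $\PP^N$ and $\Gamma'$ can be chosen to agree on $Z$, and $\EE$ is trivial. Both gerbes are therefore equal to $\Spec k$, and $\nu$ satisfies (b).
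\end{Example}

\end{document}
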